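\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\al{\alpha}
\def\la{\lambda}
\def\La{\Lambda}
\def\pa{\partial}
\def\HH{\mathcal H}
\def\bb{\mathfrak b}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The gSQG patch equation in a scale-invariant space]{Global solutions for the generalized SQG patch equation in a scale-invariant space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study patches of the generalized surface quasi-geostrophic equation, with $\al\in(1,2)$, whose boundary is a graph.

We prove global existence and sharp dispersive decay whenever the initial slope is small in the scale-invariant norm $\sup_{R>0}\|\psi\,h_0'(R\,\cdot)\|_{H^r}$, where $\psi$ is a dyadic cutoff and $r>1$. The slope need not decay at infinity, and the interface may have a corner. The decay estimate is false for $r=1$. The class contains the localized data of C\'ordoba--G\'omez-Serrano--Ionescu and of Ai--Avadanei. As a consequence, the self-similar evolution of a nearly flat wedge is asymptotically stable.
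\end{abstract}

\maketitle

\section{Introduction}

\subsection{The gSQG patch equation}
The generalized surface quasi-geostrophic (gSQG) equation transports a scalar $\vartheta$ on $\R^2$ with the velocity $-\nabla^\perp(-\Delta)^{\al/2-1}\vartheta$. Throughout, $\al\in(1,2)$. If $\vartheta$ takes two values, separated by the graph of $h(\cdot,t)$, then after a normalization
\begin{equation}\label{eq}
h_t(x,t)=\int_\R\frac{h_x(x,t)-h_x(x-y,t)}{\big(y^2+|h(x,t)-h(x-y,t)|^2\big)^{\al/2}}\,dy .
\end{equation}
The linearization at the half-plane $h=0$ is $h_t=i\La(D)h$, where $\La(\xi)=\gamma\xi|\xi|^{\al-1}$ and $\gamma>0$. The scaling $h\mapsto\la h(x/\la,t/\la^\al)$ preserves the equation and the size of the slope. The critical Sobolev space is $\dot H^{3/2}$.

\subsubsection{Local regularity}
Local existence for Sobolev patches is due to Gancedo \cite{G} for $\al\le1$ and to Chae--Constantin--C\'ordoba--Gancedo--Wu \cite{CCCGW} for $\al>1$. Ai--Avadanei \cite[Theorem 1.1]{AA} proved that for $m\ge(3+\al)/2$ every $h_0\in H^m$ gives a unique solution $h\in C([0,T];H^m)$ of \eqref{eq}, with $T$ depending only on $\|h_0\|_{H^m}$. This is the only earlier result on \eqref{eq} used in our proofs, and we need it only for $m\geq10$ and small slopes.

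\subsubsection{Global regularity}
C\'ordoba--G\'omez-Serrano--Ionescu \cite{CGI} proved global existence and $t^{-1/2}$ decay when $\|h_0\|_{H^{20\al}}+\|xh_0'\|_{H^{4\al}}$ is small. Hunter--Shu--Zhang \cite{HSZ1,HSZ2} treated the front equations with $0<\al\le1$. The best result we know for \eqref{eq} is the global theorem of \cite{AA}, which requires smallness of
\begin{equation}\label{AAnorm}
\|h_0\|_{\dot H^{m_0}\cap\dot H^m}+\|xh_0'\|_{L^2},\qquad m_0<1,\quad m>\al+2 .
\end{equation}
These hypotheses are subcritical at both small and large scales.

\subsubsection{Corners}
The scale-invariant data are the wedges, which lie outside all the classes above. Self-similar gSQG fronts with a corner of small slope were recently constructed by G\'omez-Serrano--Pasquariello \cite{GP}. For the modified KdV equation, a semilinear model of contour dynamics, such solutions and critical spaces containing them are studied in \cite{PV,CCV}.

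\subsection{The main theorem}
Fix an even smooth function $\varphi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\psi=\varphi-\varphi(2\,\cdot)$ and
\[
\|f\|_{\HH^r}:=\sup_{R>0}\|\psi\,f(R\,\cdot)\|_{H^r}.
\]
We call a solution \emph{regular} if $\|h_x\|_{L^\infty}+\|h_{xx}\|_{H^8}$ is locally bounded for $t\in[0,\infty)$.

\begin{theorem}\label{Main}
Let $\al\in(1,2)$ and $r>1$. There are constants $\overline\e,C>0$ with the following property. To each Lipschitz function $h_0$ with
\begin{equation}\label{small}
\|h_0'\|_{\HH^r}\le\e\le\overline\e
\end{equation}
one can assign a solution $h\in C(\R\times[0,\infty))\cap C^1(\R\times(0,\infty))$ of \eqref{eq} with $h(0)=h_0$, so that:

(i) For all $t>0$,
\begin{equation}\label{decay}
\|h_x(t)\|_{L^\infty}\le C\e,\qquad \sup_{x\ne x'}\frac{|h_x(x,t)-h_x(x',t)|}{|x-x'|^{\al/2}}\le C\e\,t^{-1/2}.
\end{equation}

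(ii) If $h_0''\in H^m$ for an integer $m\ge8$, then $h$ is the unique regular solution with data $h_0$, and $\|h_{xx}(t)\|_{H^m}\le C(h_0,m)(1+t)^{C_m\e^2}$.

(iii) If $h_0,\widetilde h_0$ satisfy \eqref{small} and $d_0=\|h_0-\widetilde h_0\|_{L^2}\in(0,\infty)$, then
\[
\|h(t)-\widetilde h(t)\|_{L^2}\le Cd_0\big(1+t(\e/d_0)^{2\al/3}\big)^{C\e^2}.
\]
Properties (ii) and (iii) determine the assignment uniquely.
\end{theorem}

By \eqref{decay}, the integral in \eqref{eq} converges absolutely, and the part of $h_x$ at frequency $\la$ is $O(\e(1+t\la^\al)^{-1/2})$. Small multiples of $|x|$, of $x\sin\log|x|$, and of any compactly supported function in $H^{1+r}$ satisfy \eqref{small}.

The data of \cite{AA}, and therefore those of \cite{CGI}, are also included. Indeed, suppose that \eqref{AAnorm} is at most $1$. For $R\ge1$, the function $\psi\,h_0'(R\,\cdot)$ is $O(R^{-3/2})$ in $L^2$ and $O(R^{m-3/2})$ in $H^{m-1}$. So it is bounded in $H^r$ for $r=3(m-1)/(2m)>1$. For $R\le1$ it is bounded because $h_0'\in H^{m-1}$.

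\begin{corollary}\label{Wedge}
Let $h_0^*(x)=a_\pm x$ for $\pm x\ge0$, with $|a_\pm|$ small. Then the corresponding solution has the form $h^*=t^{1/\al}H(x/t^{1/\al})$. If $h_0$ satisfies \eqref{small} and $h_0-h_0^*\in L^2$, then $\|h_x(t)-h_x^*(t)\|_{L^\infty}=O(t^{-1/4})$ as $t\to\infty$.
\end{corollary}

In view of \cite{GP}, the new point in this corollary is the stability. Next, the range of $r$ cannot be enlarged.

\begin{proposition}\label{Sharp}
For $r=1$ there are no constants $\overline\e,C$ such that \eqref{small} implies \eqref{decay}, even for $h_0\in C_c^\infty$.
\end{proposition}

Condition \eqref{small} has a distinguished center, and we do not settle global existence for arbitrary small data in $H^m$. For rough data, uniqueness is proved among limits of regular solutions. Under their stronger hypotheses, \cite{CGI,AA} also obtain modified scattering and better decay at low frequencies, which we do not address.

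\subsection{Main ideas of the proof}
By scaling it suffices to follow the waves of frequency one, which are located at $x\approx-t$. They cross a background whose slope does not decay. This background transports them at a speed of order $\e^2t^{1-\al}$, which can shift their phase by $\e^2t^{2-\al}$. So we cannot rely on slow growth of the weighted norms used in \cite{CGI,AA}.

\subsubsection{Energy estimates}
We work with the tangent angle as a function of arclength; parametrizations of this kind were used for patches in \cite{G,GNP,KL}. The equation becomes semilinear apart from a transport term. This gives short proofs of variants of the balanced energy estimates of \cite{AA}. A normal form \cite{S} then reduces the equation at frequency one to a linear equation with low-frequency coefficients. From it we prove that the solution is $O(t^{-1/2-})$ in $L^2$ away from the linear rays. As in \cite{HN}, the weight has order just above $1/2$.

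\subsubsection{Dispersion and decay}
Kato's local smoothing argument \cite{K} shows that the low-frequency curvature is square integrable along faster curves. This controls two derivatives of the transport velocity along each nonlinear ray. We fix one such ray and remove the affine part of the velocity by an exact change of variables. We then show that near this ray the profile is concentrated at a scale smaller than $t^{1/2}$. Testing with a wave packet, as in Ifrim--Tataru \cite{IT}, gives the sharp decay.

\subsection{Organization}
Section \ref{Prel} contains the arclength formulation and the bootstrap proposition. Its energy part is proved in Section \ref{Ene} and its pointwise part in Section \ref{Poi}. Section \ref{End} deduces the results stated above.

\section{Preliminaries and the main bootstrap proposition}\label{Prel}

\subsection{Notation and a localization lemma}
Let $\jb x=1+|x|$, $P_{\le\mu}=\varphi(D/\mu)$ and $P_{>\mu}=1-P_{\le\mu}$. For dyadic $\la$ write $f_\la=P_\la f=\psi(D/\la)f$. Let $\Delta_yf=f(\cdot+y)-f$. We fix exponents
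\[
\beta=\tfrac1{10}\min(\al-1,2-\al),\qquad \min(\beta^2,r-1)\gg s\gg\kappa\gg p\gg\delta>0,\qquad\sigma=\tfrac12+s,
\]
each small in terms of the preceding ones. Then we fix a small dyadic $\eta$ and a large $T_0$. Implicit constants may depend on all of these, and $c_0$ denotes small positive constants. For $t\ge T_0$ put
\[
\nu=t^{-\kappa},\qquad Z=t^{1/2-s}.
\]
In losses $\nu^{-C}$, the exponent $C$ depends only on $\al$.

Let $L=x+t\La'(D)$, so that $\chi(L)=e^{it\La}\chi(x)e^{-it\La}$. The \emph{profile} of $u$ is $e^{-it\La}u$. We apply these operators to functions with frequencies in a fixed annulus. Accordingly, we modify $\La$ outside a larger annulus so that it is smooth, odd and compactly supported. An error is \emph{negligible} if it is smaller than every negative power of $t$ and of the parameter $\rho$ below, relative to the norms of the inputs. Up to negligible errors, a smooth cutoff $\chi(L/\rho)$ enlarges frequency supports by at most $\rho^{-1+p/10}$.

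\begin{lemma}\label{Loc}
Let $t\ge T_0$ and $\rho\ge t^{2/5}$, and let $u$ have frequencies in the annulus.

(i) Suppose that $V\in L^\infty$ has frequencies at most $\min(1,c_0\rho/t)$ and that $|z|\le c_0\rho$. Then $1_E(L)Ve^{izD}1_F(L)$ is negligible on $L^2$ whenever $\operatorname{dist}(E,F)\ge\rho/100$.

(ii) Suppose that the profile of $u$ is supported in $[-d,d]$, where $d\ge t^{1/2+p/10}$, and that $\chi$ is smooth at scale $\min(1,d/t)$. Then $\chi(D)u$ is negligible, and decays rapidly, at distance at least $2d$ from $-t\La'(\operatorname{supp}\chi)$.

(iii) For $\chi\in C_c^\infty$ we have $\|[\chi(L/\rho),b]\|\lesssim(t/\rho)\|b_x\|_\infty$ and $\|[\chi(L/\rho),\pa_x]\|\lesssim1/\rho$ on $L^2$.

(iv) Let $u$ be real, $\rho\le t$ and $u^\flat=\varphi(L/\rho)u$. Then $\|u^\flat\|_\infty\lesssim\|u\|_\infty$. Moreover, $P_{\le2\nu}P_{>C\rho/t}\big(u^\flat\,u^\flat(\cdot+z)\big)$ is negligible for $|z|\le\rho$.
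\end{lemma}

\begin{proof}
The kernel of $e^{-it\La}Ve^{izD}e^{it\La}$ is a multiple of
\[
\iint e^{i(y-y'+z)\xi-it(\La(\xi+\xi')-\La(\xi))}e^{iy\xi'}\widehat V(\xi')\,d\xi\,d\xi'.
\]
For $|y-y'|\ge\rho/100$, the $\xi$-derivative of the phase has size $|y-y'|$ and its higher $\xi$-derivatives are $O(\rho)$. So the $\xi$-integral and its $\xi'$-derivatives decay rapidly in $|y-y'|$, and Schur's test gives (i). In (ii), each integration by parts in the kernel of $e^{it\La}\chi(D)$ gains $t/d^2+1/d$. For (iii), write $\chi(L/\rho)$ as a superposition of the unitary operators $e^{iaL/\rho}$, and use $[L,b]=t[\La'(D),b]$ and $[L,\pa_x]=-1$.

The Weyl symbol of $\varphi(L/\rho)$ is
\[
\frac1{2\pi}\int\widehat\varphi(a)\exp\Big(\frac{iax}\rho+it\La\big(\xi+\tfrac a{2\rho}\big)-it\La\big(\xi-\tfrac a{2\rho}\big)\Big)da .
\]
Its phase is $a(x+t\La'(\xi))/\rho+O(t|a|^3/\rho^3)$, and $t\le\rho^3$. So its $j$-th $\xi$-derivative is $O((t/\rho)^j\jb{(x+t\La'(\xi))/\rho}^{-2})$. After a cutoff to the larger annulus, where $|\La''|\approx1$, the kernel is $O((\rho/t)\jb{\rho(x-x')/t}^{-2})$. This proves the first claim in (iv). Finally, the Fourier transform of the product at $\xi'$ is a multiple of $\int\widehat{u^\flat}(\xi+\xi')\overline{\widehat{u^\flat}(\xi)}e^{-iz\xi}d\xi$. In terms of the profile, this integral has a phase with derivative of size $t|\xi'|\gg\rho$, and we integrate by parts.
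\end{proof}

\subsection{The arclength formulation}
Let $h$ be a regular solution with small slope. From here to the end of Section \ref{Poi}, $x$ denotes arclength. The interface is $z(x,t)\in\mathbb C$, with $z_x=e^{i\theta}$. Set
\[
k(y)=\frac{\al\operatorname{sgn}y}{|y|^{1+\al}},\qquad A(x,y)=\int_0^1e^{i\Delta_{ay}\theta(x)}da,\qquad W=\frac{\operatorname{Re}A}{|A|^{\al+2}}-1.
\]
In the horizontal variable $x_1$, the linearization of \eqref{eq} is $w_t=\mathcal L_hw$, where
\[
\mathcal L_hw=\pa_{x_1}\int\frac{w-w'}{|z-z'|^\al}\,dx_1'.
\]
Here and in the next proof, primes denote evaluation at the integration variable.

\begin{lemma}\label{Arc}
There is a real function $c$ such that
\begin{equation}\label{theta}
\theta_t=i\La\theta+c\,\theta_x+N(\theta),\qquad c_x=Q(\theta),
\end{equation}
where
\[
N=\int\big[\Delta_y\theta-(1+W)\sin\Delta_y\theta\big]k\,dy,\qquad Q=\int\big[(1+W)\cos\Delta_y\theta-1\big]k\,dy .
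\]
If $w_t-\mathcal L_hw=e$, then $\mathbf n=w\cos\theta$ satisfies
\begin{equation}\label{lin}
\mathbf n_t=i\La\mathbf n+(c\,\mathbf n)_x-\int W(x,y)\,\mathbf n(x+y)k(y)\,dy+e\cos\theta .
\end{equation}
\end{lemma}

\begin{proof}
Comparing normal components with \eqref{eq} gives $z_t=\int(z_x-z_x')|z-z'|^{-\al}dx'+\widetilde c\,z_x$ with $\widetilde c$ real. Insert the real part of this formula in $\mathbf n_t=w_t\cos\theta+\pa_x(w\operatorname{Re}z_t)$. We get
\[
\mathbf n_t=\pa_x\Big[\int\frac{\mathbf n-\mathbf n'}{|z-z'|^\al}dx'+\widetilde c\,\mathbf n\Big]+e\cos\theta .
\]
The function $z_x=e^{i\theta}$ solves the same equation with $e=0$. For $x'=x+y$ we have $z'-z=ye^{i\theta}A$ and, at fixed $x'$, $\pa_x(|z-z'|^{-\al}-|y|^{-\al})=Wk$. This gives \eqref{lin} with $c=\widetilde c+\int(|A|^{-\al}-1)|y|^{-\al}dy$. Now take $\mathbf n=e^{i\theta}$, use $i\La f=-\int(\Delta_yf-yf_x)k\,dy$, divide by $e^{i\theta}$, and separate real and imaginary parts.
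\end{proof}

A \emph{form of degree $n\ge2$} is a real linear combination, with coefficients of total size at most $C^n$, of expressions
\begin{equation}\label{form}
\int(\Delta_yg)^{j_0}\prod_{l\ge1}\Big(\int_0^1(\Delta_{ay}g)^{j_l}da\Big)k(y)\,dy,\qquad\sum_{l\ge0}j_l=n .
\end{equation}
Taylor expansion gives $N=N_3+N_5+\cdots$ and $Q=Q_2+Q_4+\cdots$, where $N_n,Q_n$ are forms of degree $n$. Their symbols are purely imaginary, since $k$ is odd. In our estimates, factors that are not mentioned are bounded by $C\|\theta\|_\infty\ll1$. So losses $C^n$ do not affect the summation over $n$.

By polarization, $Q_2$ is a superposition of the integrals $\int S_yk\,dy$, where $S_y(x)=(\theta(x+ay)-\theta(x+a'y))^2$. Since $S_{-y}(x)=S_y(x-(a+a')y)$ and $k$ is odd, for each $Y\in(0,\infty]$ we have
\begin{equation}\label{c2}
Q_2=\pa_xc_2^Y+Q_2^{>Y},\qquad c_2^Y=\int_0^Y\!\!\int\big(\theta(x+ay)-\theta(x+a'y)\big)^2d\varpi(a,a')\frac{dy}{y^\al}.
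\end{equation}
Here $\varpi$ is a finite signed measure on $[-1,1]^2$, and $Q_2^{>Y}$ is the contribution of $|y|>Y$. When $\theta\in H^9$, we choose the origin of arclength for $t>0$ so that
\[
c=c_2+c_{\ge4},\qquad c_2=c_2^\infty,\qquad c_{\ge4}=\int_{-\infty}^xQ_{\ge4}.
\]

Let $\omega_g(x,y)$ be the oscillation of $g$ between $x$ and $x+y$, and let
\[
G(g)=\sup_x\int\omega_g(x,y)^2|k(y)|\,dy .
\]
Monotonicity in $y$ gives $\omega_g\lesssim G(g)^{1/2}|y|^{\al/2}$. Since $G^{1/2}$ is a translation-invariant seminorm, $G(P_{\le\mu}g)\lesssim G(g)\lesssim\|g\|_{W^{1,\infty}}^2$. Also $|W|\lesssim\omega_\theta^2$ and $|c_x|\lesssim G(\theta)$.

\begin{lemma}\label{Sob}
Solutions of \eqref{lin} satisfy $\frac d{dt}\|\mathbf n\|_2\lesssim G(\theta)\|\mathbf n\|_2+\|e\|_2$. If $\theta\in H^9\cap H^m$ with $m\ge1$, then $\frac d{dt}\|\theta\|_{\dot H^m}\lesssim_mG(\theta)\|\theta\|_{\dot H^m}$, for the Littlewood--Paley version of the norm.
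\end{lemma}

\begin{proof}
The first bound follows from Schur's test for the symmetric kernel $\omega_\theta^2|k|$. For the second, we telescope:
\begin{equation}\label{tele}
N_n(\theta)=\sum_\mu\big[N_n(P_{\le\mu}\theta)-N_n(P_{\le\mu/2}\theta)\big].
\end{equation}
Each summand contains a factor $\theta_\mu$ and has frequencies at most $2n\mu$. By Schur's test and the maximal theorem, its $L^2$ norm is $\lesssim(C\|\theta\|_\infty)^{n-3}G\|\theta_\mu\|_2$. The corresponding summand of $Q_n$ has norm $\lesssim(C\|\theta\|_\infty)^{n-2}G^{1/2}\mu^{\al/2}\|\theta_\mu\|_2$. The commutator $[P_\la,c\pa_x]$ has norm $\lesssim\|c_x\|_\infty$ on every $L^q$. Hence
\[
\|[P_\la,c\pa_x]\theta\|_2\lesssim G\|P_{>\la/16}\theta\|_2+\la^{-\al/2}G^{1/2}\sum_{\la'\approx\la}\|P_{\la'}Q\|_2 .
\]
Use these bounds in the $L^2$ estimate for $\theta_\la$ and sum with the weights $\la^{2m}$, noting that $m>\al/2$.
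\end{proof}

\subsection{The norms and the main bootstrap proposition}
Let $m_t(\rho)=\min\big(\jb\rho^\sigma,\jb{\rho/\jb t^{1-\kappa}}^{2/\kappa}\big)$ and
\[
\|f\|_X=\sup_{\rho\ge0}m_t(\rho)\|1_{|L|\ge\rho}f\|_2,\qquad\|f\|_Y=\sup_{R\ge0}(\jb t+R)^\sigma\|f\|_{L^2(|x|\ge R)} .
\]
Both norms depend on $t$. The weight $m_t$ is doubling in $\rho$ and nonincreasing in $t$, and $m_t(\rho)\approx\rho^\sigma$ for $\rho\gtrsim\jb t^{1-\kappa/2}$. At unit frequencies the kernel of $e^{it\La}$ decays rapidly for $|x|\gg\jb t$, so $\|f\|_X\lesssim\|f\|_Y$ for such $f$. Translation by $z$ has norm $\lesssim\jb{z/\jb t}^\sigma$ on $Y$.

The functions $\theta^{(\la)}(x,t)=\theta(x/\la,t/\la^\al)$ also solve \eqref{theta}. With $\la$ dyadic, define
\[
\mathcal M(T)=\sup_{t\le T}\|\theta(t)\|_\infty+\sup_\la\sup_{t\le\la^\al T}\Big[\jb t^{1/2}\|P_1\theta^{(\la)}(t)\|_\infty+\jb t^{-\delta}\|P_1\theta^{(\la)}(t)\|_X\Big].
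\]

At $t=0$ we measure arclength from the point above the origin. Then \eqref{small} implies $\mathcal M(0)\lesssim\e$. Indeed, $\theta_x(0)$ is $h_0''(1+h_0'^2)^{-3/2}$ composed with a bi-Lipschitz map that fixes $0$. These operations preserve $H^s$ on each rescaled annulus, so $\|\theta(0)\|_{\HH^{1+s}}\lesssim\e$. Therefore $\|P_1(\psi(\cdot/R)\theta(0))\|_2\lesssim\e R^{-\sigma}$ for $R\ge1$. Summing over $R$ and using the decay of the kernel of $P_1$ gives $\|P_1\theta(0)\|_X\lesssim\e$. The other frequencies follow by scaling.

\begin{proposition}[Main bootstrap]\label{Boot}
For every sufficiently large $K_0$, the following holds if $\e$ is small enough. Let $h\in C([0,T_*];H^{10})$ solve \eqref{eq} with compactly supported data satisfying \eqref{small}, and let $\e_1=K_0\e$. If $\mathcal M(T_*)\le\e_1$, then $\mathcal M(T_*)\le\e_1/2$.
\end{proposition}

We assume these hypotheses in Sections \ref{Ene} and \ref{Poi}, and all time intervals are intersected with $[0,T_*]$. The hypotheses are invariant under dyadic scaling, so a statement proved at frequency one holds at every frequency. Implicit constants do not depend on $K_0$, and $\e_1^3\le\e$.

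\section{Energy estimates}\label{Ene}

In this section we improve the bound on the $X$ norm. Write
\[
\tau_\la=\jb{t\la^\al},\qquad H_\la=-t\La'([\la/4,4\la]),\qquad J_j=-t\La'([2^{-j},2^j]).
\]
The waves of frequency $\la$ are located in $H_\la$. This interval is disjoint from $J_{10}$ if $\la\le8\eta$ or $\la\ge1/(8\eta)$. We use three nested projections of $\theta$ to unit frequencies:
\[
P\theta=\sum_{1/8\le\la\le8}\theta_\la,\qquad u_0=\sum_{1/32\le\la\le32}\theta_\la,\qquad u=\sum_{\eta/4\le\la\le4/\eta}\theta_\la .
\]

\subsection{Three lemmas}

\begin{lemma}\label{Basic}
Let $t>0$, $R\ge0$ and $E=\{|x|\ge R\}\setminus H_\la$. Then
\begin{gather}
\|\theta_\la\|_2\lesssim\e_1\la^{-1/2}\tau_\la^\delta,\qquad|\theta_\la(x)|\lesssim\e_1(\tau_\la+\la|x|)^{-1/2},\label{b1}\\
\la^{1/2}\|\theta_\la\|_{L^2(E)}+\|\theta_\la\|_{L^\infty(E)}\lesssim\e_1\tau_\la^\delta(\tau_\la+\la R)^{-\sigma},\label{b2}\\
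\|\theta_\la\|_Y\lesssim\e_1\jb t^{\sigma+\delta}\max(\la^{-2},\la^{\al/2-1+2s}).\label{b3}
\end{gather}
The same bounds hold for $\chi(D/\la)\theta_\la$ with $\chi$ smooth. For $g=\theta$ or $g=P_{\le\mu}\theta$,
\begin{equation}\label{b4}
\omega_g(x,y)\lesssim\omega(x,y):=\e_1\min\big(1,|y|^{\al/2}t^{-1/2},|y/x|^{1/2}\big),\qquad G(g)\lesssim\e_1^2/t .
\end{equation}
With $F_\la=(\pa_t-i\La-c\pa_x)\theta_\la$ we also have
\begin{gather}
\|c\|_\infty\lesssim\e_1^2t^{1/\al-1},\qquad\|c_x\|_\infty\lesssim\e_1^2/t,\qquad\|F_\la\|_\infty\lesssim\e_1^3t^{-1}\tau_\la^{\delta-1/2},\label{b5}\\
\|P(N+c\theta_x)\|_Y\lesssim\e_1^3t^{\beta-1}\quad\text{for }t\le2T_0.\label{b6}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{b2} take $\la=1$. The part of the profile in $|y|\le c_0(t+R)$ contributes a rapidly decaying term on $E$, by nonstationary phase. The rest is $O(\e_1\jb t^\delta\jb{t+R}^{-\sigma})$ in $L^2$. With Bernstein's inequality this gives \eqref{b2}, and \eqref{b1} and \eqref{b3} follow. Summing \eqref{b1} with the factors $\min(1,\la|y|)$ gives the first bound in \eqref{b4}.

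To bound $G$, rescale to $t\approx1$. Only $|y|\le1$ needs attention. The function $\min(1,\la|y|)$ has norm $\approx\la^{\al/2}$ in $L^2(|k|dy)$, so it suffices to bound $\sum_\la\la^{\al/2}\sup_{[x-1,x+1]}(|\theta_\la|+\la^{-1}|\pa_x\theta_\la|)$. The terms with $\la\le1$ sum trivially. Only $O(1)$ intervals $H_\la$ with $\la\ge1$ meet $[x-1,x+1]$, and each contributes $O(\e_1)$. By \eqref{b2}, the other terms are $O(\e_1\la^{-\al(s-\delta)})$. This proves \eqref{b4} and the bound on $c_x$.

By \eqref{b1}, $\|\Delta_y\theta\|_2\lesssim\e_1|y|^{1/2}\jb{t/|y|^\al}^\delta$. Hence
\[
\|c_2\|_\infty+\|Q_{\ge4}\|_1\lesssim\e_1^2\int|y|^{-\al}\min(1,|y|^\al/t)^{1-2\delta}dy\lesssim\e_1^2t^{1/\al-1}.
\]
For $g=P_{\le\mu}\theta$ we have $\int\|\omega_g(\cdot,y)\|_\infty^2|k|\,dy\lesssim\e_1^2t^{-1}\log(1+t\mu^\al)$. Use this in \eqref{tele}, with $\theta_\mu$ in $L^\infty$ or in $Y$. This bounds the contributions of $N$ to \eqref{b5} and \eqref{b6}. The remaining part of $F_\la$ is $[P_\la,c\pa_x]\theta$, which is bounded by $C\|c_x\|_\infty(\|P_{>\la/16}\theta\|_\infty+\la^{-1}\|P_{\le\la/16}\theta_x\|_\infty)$.

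It remains to treat $P(c\theta_x)$ for $t\le2T_0$. For $\mu\ge2^{-6}$, the bounds on $c$ and $c_x$ give
\[
\|P(c\,\pa_x\theta_\mu)\|_Y\lesssim\e_1^2t^{-1}\min(1,t^{1/\al}\mu)\|\theta_\mu\|_Y,
\]
which sums by \eqref{b3}. For the lower frequencies of $\theta_x$, it suffices to bound the unit frequencies of $c$ in $Y$. We treat $Q_{\ge4}$ as we did $N$. For $Q_2$ we use \eqref{c2} with the cut at $|y|=1$. One factor has frequency $\gtrsim1$ and is placed in $Y$. The other contributes $O(\e_1t^{1/\al-1})$ by \eqref{b4}.
\end{proof}

In the region of the unit-frequency waves, the lower frequencies are smaller. Let $t\ge T_0$. For $\mu\le2\eta$, \eqref{b1} and \eqref{b2} give
\begin{equation}\label{low1}
\|\pa_x\theta_\mu\|+\mu^{-1}\|\pa_x^2\theta_\mu\|\lesssim\e_1t^{-1/2}\min\big(\mu t,\tau_\mu^{-3s/4}\big),\qquad\|\cdot\|=\|\cdot\|_{L^2(J_{10})}.
\end{equation}
For $g=P_{\le\mu}\theta$ with any $\mu\le\eta$, and $x,x+y\in J_{10}$, they give
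\begin{equation}\label{low2}
\|g_x\|_{L^2(J_{10})}\lesssim\e_1t^{-1/2},\qquad\omega_g(x,y)\lesssim\e_1t^{\delta-\sigma}\min(|y|,|y|^\sigma).
\end{equation}

\begin{lemma}\label{Low}
For such $g$ and any form $\mathcal Q$ of degree $n\ge2$,
\[
\|\mathcal Q(g)\|_{L^\infty(J_9)}\le(C\e_1)^nt^{-1-s},\qquad\|\pa_x\mathcal Q(g)\|_{L^1(J_9)}\le(C\e_1)^nt^{-1-s/2}.
\]
\end{lemma}

\begin{proof}
Split the $y$-integral smoothly at $|y|=c_0t$. The first bound follows from \eqref{low2}, since the far part is $O(t^{-\al})$. Summing \eqref{low1} gives, for $|y|\lesssim c_0t$ and in $L^2(J_9)$,
\[
\|\Delta_yg\|\lesssim\e_1t^{-1/2}|y|\log t,\qquad\|\Delta_yg_x\|\lesssim\e_1t^{-1/2-3s/4}\min(|y|,|y|^{2s}).
\]
The Cauchy--Schwarz inequality then bounds the derivative of the near part. In the far part we may apply $\pa_x-\pa_y$ to the integrand in place of $\pa_x$. Acting on a factor in \eqref{form}, this operator produces $g_x(x)$ or $1/y$ times bounded factors. So the far part contributes at most $(C\e_1)^{n-1}t^{-\al}(|g_x(x)|+\e_1/t)$, which is acceptable.
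\end{proof}

Let $b=P_{\le2\nu}c$ and $q=P_{\le2\nu}Q(P_{\le\eta}\theta)$.

\begin{lemma}\label{Vel}
For $t\ge T_0$ we have $b=b^{on}+b^{hi}+b^{lo}$, where
\[
b^{on}=P_{\le2\nu}\int K^b(z_1,z_2)u(x+z_1)u(x+z_2)\,dz .
\]
The kernel $K^b$ is real, even, symmetric, bounded in $L^1$, and supported in $|z_j|\le2Z$. Moreover, $\|b^{hi}\|_\infty\lesssim\e_1^2/t$ and $\|b^{hi}\|_{L^2(J_8)}\lesssim\e_1^2t^{\delta-1/2-\sigma}$. On $J_8$,
\[
|b^{lo}|\lesssim\e_1^2t^{-s},\quad|q|\lesssim\e_1^2t^{-1-s},\quad|b^{lo}_x-q|\lesssim\e_1^2t^{-3/2-s},\quad|b_x|\lesssim\e_1^2\nu/t .
\]
\end{lemma}

\begin{proof}
Let $g=P_{\le\eta}\theta$ and define $b^{on}+b^{hi}=P_{\le2\nu}[c_2^Z(\theta)-c_2^Z(g)]$. The two inputs have comparable frequencies $\la\gtrsim\eta$, and by \eqref{c2} the corresponding kernel has mass $O(\la^{\al-1})$. Let $b^{on}$ be the part $P_{\le2\nu}[c_2^Z(P_{\le1/\eta}\theta)-c_2^Z(g)]$, with the negligible tail of its kernel moved to $b^{hi}$. The kernel is even because the symbol of $c_2^Z$ is real. The bounds on $b^{hi}$ follow from \eqref{b1} and \eqref{b2}. Next,
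\[
b_x^{lo}-q=P_{\le2\nu}\big[Q_2^{>Z}(\theta)-Q_2^{>Z}(g)+Q_{\ge4}(\theta)-Q_{\ge4}(g)\big].
\]
Each surviving term of degree $n$ has two factors of frequency $\gtrsim\eta/n$. So this expression is $O(\e_1^2t^{-1}Z^{-\al}+\e_1^4t^{-2})$. The other claims follow from \eqref{b5}, Lemma \ref{Low} and Bernstein's inequality.
\end{proof}

\subsection{The reduced equation}

\begin{proposition}\label{Red}
For $t\ge T_0$ there is a real function $B$, with frequencies in the support of $P$, such that $v=P\theta+B$ satisfies
\begin{equation}\label{red}
v_t=i\La v+bv_x+[P,b]u_x+P(V_0u)+\int V(x,z)u(x+z)\,dz+f .
\end{equation}
The terms have the following properties.

(i) $\|B\|_Y+\|xB\|_\infty\lesssim\e_1^3t^{-s}$ and $\|f\|_Y\lesssim\e_1^3t^{\delta-1}$.

(ii) $V_0$ is real, has frequencies at most $2\nu$, and satisfies
\[
\|V_0\|_\infty\lesssim\e_1^2/t,\qquad\|V_0\|_{L^\infty(J_8)}+\|\pa_xV_0\|_{L^1(J_8)}\lesssim\e_1^2t^{-1-s/2}.
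\]

(iii) $V(x,z_3)=P_{\le2\nu}\int K(z_1,z_2,z_3)u(x+z_1)u(x+z_2)\,dz_1dz_2$. The kernel $K$ is real, odd, symmetric in $z_1,z_2$, bounded in $L^1$, and supported in $|z_j|\le2Z$.
\end{proposition}

\begin{proof}
We have $P(b\theta_x)=bP\theta_x+[P,b]u_x$, so we must decompose $P(N+(c-b)\theta_x)$. Call a term \emph{acceptable} if it is $O(\e_1^3t^{\delta-1})$ in $Y$.

{\bf Step 1. Terms of higher degree.} For $n\ge4$ let $g_n=P_{\le\nu/(2n)}\theta$. We claim that, uniformly in $a\in[0,1]$,
\begin{equation}\label{high}
\Big\|\int\omega(x,y)^3\,|(\theta-g_n)(x+ay)|\,|k|\,dy\Big\|_Y\lesssim n^C\e_1^4t^{-1/2-\beta/8}.
\end{equation}
Suppose first that $|y|\ge t^{1/\al+\beta}$, or that $|y|\le t^{1/\al+\beta}$ and $|x|\ge t^{1/\al+2\beta}$. On these regions $\int\sup_x\omega^3\jb{y/t}^\sigma|k|\,dy\lesssim\e_1^3t^{-1-\beta/4}$; on the second we use $\omega\lesssim\e_1t^{-\beta/2}$. We multiply this by $\|\theta-g_n\|_Y\lesssim\e_1(n/\nu)^2t^{\sigma+\delta}$. On the remaining region the $y$-integral is $O(\e_1^3/t)$ and $|x+ay|\le2t^{1-3\beta}$. There, $\theta-g_n$ has $L^2$ norm $\lesssim\e_1(n/\nu)^Ct^{\delta-\sigma}$. This follows from \eqref{b2}, unless some $H_\la$ with $\la\gtrsim\nu/n$ meets the region. In that case $(n/\nu)^C\gtrsim t$ and \eqref{b1} suffices. This proves \eqref{high}.

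Let $n\ge5$. We have $PN_n(g_n)=0$ and $\|\theta-g_n\|_\infty\lesssim\e_1(n/\nu)t^{-1/2}$. By \eqref{high}, the terms of $N_n(\theta)$ with at least two factors $\theta-g_n$ are acceptable. So $PN_n(\theta)$ equals $P[dN_n(g_n)u_0]$ up to an acceptable term, where $d$ denotes the differential.

Similarly $P_{>\nu}Q_n(g_n)=0$, so $\|P_{>\nu}Q_{\ge4}\|_Y\lesssim\e_1^4t^{-1/2-\beta/8}$. Hence
\[
\|P(P_{>2\nu}c_{\ge4}\cdot\theta_x)\|_Y\lesssim\nu^{-1}\|P_{>\nu}Q_{\ge4}\|_Y\sum_\mu\min(1,\mu)\|\theta_\mu\|_\infty\lesssim\e_1^5/t .
\]

{\bf Step 2. Terms linear in the unit frequency.} Let $g=P_{\le\mu}\theta$ with $\mu\le\eta$. Let $u_1\in\{u_0,\pa_xu_0,\pa_x^{-1}u_0\}$ and $a,a'\in[0,1]$. We claim that
\begin{equation}\label{model}
\int|g_x(x+ay)|\,\omega_g(x,y)\,|u_1(x+a'y)|\min(1,|y|)|k|\,dy
\end{equation}
is acceptable, even if the factors are translated by at most $t^{1/2}$. Everywhere we have $|g_x|\,\omega_g\lesssim\e_1^2t^{-1}|y|^{\al/2}$. Since $\sigma<\al/2$, this handles the part of $u_1$ outside $J_7$, whose $Y$ norm is $O(\e_1t^\delta)$. It also handles the region $|y|\ge c_0t$. In the remaining case all points lie in $J_{10}$. There we use \eqref{low2}, with $g_x$ in $L^2$, and $\|u_1\|_\infty\lesssim\e_1t^{-1/2}$.

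In $dN_n(g)u_0$, write the difference of $u_0$ as $u_0(x+ay)-u_0(x)$. The second term gives $\mathcal Q_{n-1}(g)u_0$, where $\mathcal Q_{n-1}$ is a form of degree $n-1$. For $|y|\lesssim1$, the first term is bounded by averages of \eqref{model}. For $|y|\gtrsim1$ we integrate by parts once: in $y$ if $u_0$ is evaluated at $x+y$, and in $a$ if it occurs in an average. This replaces $u_0$ by $\pa_x^{-1}u_0$. It also either differentiates a factor $g$ or produces $1/y$, which turns a difference of $g$ into an average of $g_x$. So we again obtain averages of \eqref{model}. Thus
\begin{equation}\label{pot}
dN_n(g)u_0=\mathcal Q_{n-1}(g)u_0+\text{acceptable terms}.
\end{equation}

{\bf Step 3. The normal form.} There remains the cubic term $P[N_3+P_{>2\nu}c_2\cdot\theta_x]$. Write its symmetric symbol as $im(\xi_1,\xi_2,\xi_3)$, with $m$ real, and let $\xi=\xi_1+\xi_2+\xi_3$. Consider a dyadic block $|\xi_j|\approx\la_j$ with $\la_1\le\la_2\le\la_3$ and $\la_2\gtrsim\nu$. Since $|\xi|\approx1$, we have $\la_3\gtrsim1$ and $\la_2\gtrsim\nu\la_3$. Put $\la_*=\min(\la_1,1)$. A symbol $a$ localized to the block defines an operator $T_a=\int K_a(z)\prod_jf_j(x+z_j)\,dz$. We use the algebra norm
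\[
\|a\|_*=\int|K_a|\,(1+\la_*|z_1|+|z_2|+|z_3|)^{1+\beta}dz .
\]
We claim that
\begin{equation}\label{ker}
\|m\|_*\lesssim\nu^{-C}\la_*^\beta\jb{\la_1}\la_3^{\al-1},\qquad\text{and}\qquad\|K_m\|_1\lesssim\la_3^{\al-1}\ \text{ if }\la_1\approx1 .
\end{equation}
A difference at frequency $\la$ has a kernel of mass $O(\min(1,\la|y|))$. For $\la\le\la'$,
\begin{gather*}
\int\min(1,\la|y|)\min(1,\la'|y|)|k|\,dy\lesssim\la\la'^{\al-1},\\
\int\min(1,\la|y|)|y|^{1+\beta}|k|\,dy\lesssim\la^{\al-1-\beta}.
\end{gather*}
This proves \eqref{ker} for $N_3$. For the other term, let $\la\le\la'$ be the input frequencies of $c_2$. Then $\la'\gtrsim\nu$, and the frequency of $\theta_x$ is $O(\jb{\la'})$. If $\la\ll\la'$, we write $c_2=\pa_x^{-1}Q_2$ and use the same two integrals, with a gain of $1/\la'$. If $\la\approx\la'$, then \eqref{c2} gives mass $O(\la^{\al-1})$. With the cut at $|y|=1$, it also bounds the weighted norm of $P_{>2\nu}c_2$ by $\nu^{-C}\la^{\al-1}$. Multiplying by the frequency of $\theta_x$ gives \eqref{ker} in both cases.

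Let $\Phi=\sum_j\La(\xi_j)-\La(\xi)$. Then
\begin{equation}\label{Phi}
|\Phi|\gtrsim\la_3^{\al-3}\prod_{i<j}|\xi_i+\xi_j| .
\end{equation}
Indeed, if two of the numbers $\xi_1,\xi_2,\xi_3,-\xi$ are positive and two are negative, then $\pm\Phi$ is an integral of $\La''\gtrsim\la_3^{\al-2}$ over a rectangle whose sides are two of the three factors. If three have the same sign and moduli $a_1\ge a_2\ge a_3$, then $|\Phi|\ge\La(a_1+a_2)-\La(a_1)-\La(a_2)\gtrsim a_2a_1^{\al-1}$.

Let $\varphi_{ij}=\varphi((\xi_i+\xi_j)/\nu)$ and $\chi=\prod_{i<j}(1-\varphi_{ij})$. On the support of $\chi$ we do have $\la_2\gtrsim\nu$, and \eqref{Phi} gives $|\Phi|\gtrsim\nu^3\jb{\la_1}\la_3^{\al-1}$. In the coordinates $(\xi_1/\la_1,\xi,\xi_3/\la_3)$, derivatives of $\Phi$ of any fixed order are $O(\nu^{-C}\jb{\la_1}\la_3^{\al-1})$. With \eqref{ker}, it follows that
\[
a:=-\frac{m\chi}\Phi\prod_j\varphi(\xi_j/t^{1/\beta})\qquad\text{satisfies}\qquad\|a\|_*+\|t\pa_ta\|_*\lesssim\nu^{-C}\la_*^\beta
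\]
on each block. Set $B=T_a(\theta,\theta,\theta)$. The part of $m\chi$ discarded by the last cutoff is acceptable: by \eqref{ker} and \eqref{b3} it contributes at most $\e_1^3\nu^{-C}t^\sigma\sum_{\la_3\gtrsim t^{1/\beta}}\la_3^{-4\beta}$.

Now $(\pa_t-i\La-c\pa_x)B$ equals $T_{i\Phi a}$, which cancels the rest of the nonresonant term, plus errors. One error is $T_{\pa_ta}$. In the others, one factor $\theta_{\la_j}(x+z_j)$ is replaced by
\[
F_{\la_j}(x+z_j)+\big(c(x+z_j)-c(x)\big)\pa_x\theta_{\la_j}(x+z_j).
\]
We put an unchanged factor of frequency $\la_2$ or $\la_3$ in $Y$ and the other factors in $L^\infty$. Since $|c(x+z)-c(x)|\lesssim\e_1^2\min(1,|z|/t)$, the first moment of $K_a$ absorbs both this difference and the translation of the weight. Therefore $\|B\|_Y$, and $t$ times the $Y$ norm of each error, are bounded by
\[
\e_1^3\nu^{-C}\sum_{\la_1}\la_*^\beta\tau_{\la_1}^{\delta-1/2}\sum_{1\lesssim\la_3\lesssim t^{1/\beta}}\la_3\,\tau_{\la_3}^{\delta-1/2}\,t^{\sigma+\delta}\la_3^{\al/2-1+2s}\lesssim\e_1^3t^{-\beta/2+2s+3s/\beta}\le\e_1^3t^{-\beta/4}.
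\]
The term $(c-b)B_x$ is acceptable because $|c-b|\lesssim\e_1^2/(\nu t)$. For the bound on $xB$, use $|\theta_{\la_j}(x+z_j)|\lesssim\e_1\nu^{-1}\jb x^{-1/2}\jb{z_j}^{1/2}$ for $j=2,3$, and the same sum over $\la_1$.

{\bf Step 4. The resonant terms.} On the support of $m$ we have $\varphi_{12}\varphi_{13}\varphi_{23}=0$. By symmetry we may therefore replace $1-\chi$ by $3\varphi_{12}(1-\frac12\varphi_{13}-\frac12\varphi_{23})$. The third input can then be replaced by $u_0$. Split this symbol into a low part, with the cutoff $\varphi(\xi_1/\eta)\varphi(\xi_2/\eta)$, a high part, with the cutoff $1-\varphi(\eta\xi_1)\varphi(\eta\xi_2)$, and the remaining middle part.

Let $g=P_{\le\eta}\theta$. The low part is obtained from
\[
P\big[dN_3(g)u_0+2g_x\,\pa_x^{-1}Q_2(g,u_0)\big]
\]
by averaging over translates of $g$ against the kernel of $P_{\le\nu}$. The term $P_{>2\nu}c_2(g,g)\,\pa_xu_0$ is absent because $\varphi_{12}$ annihilates it. Here $\pa_x^{-1}$ acts as convolution with a Schwartz function, so the second term is bounded by averages of \eqref{model}. Translations larger than $t^{1/2}$ contribute negligibly. To the first term we apply \eqref{pot}. Together with Step 1, this produces
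\[
V_0=P_{\le\nu}\mathcal Q_2(g)+\sum_{n\ge5}\mathcal Q_{n-1}(g_n).
\]
Property (ii) follows from \eqref{b4} and Lemma \ref{Low}.

In the middle and high parts, $|\xi_1|\approx|\xi_2|\approx\la\gtrsim1$. By \eqref{ker} the kernels have mass $O(\la^{\al-1})$. Their tails $\max|z_j|>Z$ contribute $\e_1^3\nu^{-C}Z^{-1-\beta}\la^{-1}t^{\sigma+\delta-1}$, which is acceptable. In the truncated high part, put $u_0$ in $Y$ outside $J_7$. On $J_7$, put one factor of frequency $\la$ in $L^2(J_{10})$ and use \eqref{b2}. Both contributions are $O(\e_1^3\la^{-1}t^{\delta-1})$. In the middle part all inputs can be replaced by $u$, and we insert $P_{\le2\nu}$ on the product of the first two before truncating. This gives (iii). The kernel is odd because it is real and its symbol is imaginary.
\end{proof}

\subsection{The improved energy bounds}

\begin{lemma}\label{Improved}
For all $t$ we have $\|P_1\theta(t)\|_X\lesssim\e\jb t^\delta$. For $t\ge T_0$,
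\begin{equation}\label{force}
\|v\|_X\lesssim\e t^\delta,\qquad\|v_t-i\La v-bv_x\|_X\lesssim\e_1^3t^{\delta-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\le T_0$ we use \eqref{b6} and Duhamel's formula. Let $t\ge T_0$. In \eqref{red}, the three terms containing $u$ are superpositions of translates of $u$, with coefficients of frequency $O(\nu)$ and total size $O(\e_1^2/t)$. The translations are $O(Z)$, apart from Schwartz tails. By Lemma \ref{Loc}(i), such an operator moves the profile by $O(t\nu)$. Since $m_t(Ct\nu)\lesssim1$, it has norm $O(\e_1^2/t)$ on $X$. The function $f$ has unit frequency, because all other terms in \eqref{red} do. This proves the second bound in \eqref{force}. The $L^2$ energy estimate then gives $\|v\|_2\lesssim\e t^\delta$.

Fix $\rho$ and let $\Pi=1-\varphi(2L/\rho)$, which commutes with $\pa_t-i\La$. Only the times with $Ct\nu\le\rho$ remain to be considered. For these times we claim that
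\begin{equation}\label{outer}
\tfrac d{dt}\|\Pi v\|_2\lesssim\e_1^3t^{\delta-1}/m_t(\rho).
\end{equation}
Since $b$ is real and $|b_x|\lesssim\e_1^2/t$, it suffices to bound $[\Pi,b\pa_x]v$. By Lemma \ref{Loc}(i), we may localize the profile of $v$ to $|y|\approx\rho$. This piece has $L^2$ norm $\lesssim\e_1t^\delta/m_t(\rho)$. By Lemma \ref{Loc}(iii), the commutator costs a factor
\[
(t/\rho)\|b_x\|_\infty+\|b\|_\infty/\rho .
\]
If $\rho\ge c_0t$, this is $O(\e_1^2/t)$ by \eqref{b5}. If $\rho\le c_0t$, Lemma \ref{Loc}(ii) allows us to cut off $b$ smoothly to $J_8$. Then Lemma \ref{Vel} and $\rho\ge t\nu$ give $O(\e_1^2/t)$ again. This proves \eqref{outer}. We integrate it, using that $1/m_t(\rho)$ is nondecreasing in $t$. Finally, $P_1\theta=P_1(v-B)$.
\end{proof}

\section{Pointwise decay}\label{Poi}

In this section we prove that for every $T_1\ge T_0$,
\begin{equation}\label{goal}
\jb t^{1/2}\|P_1\theta(t)\|_\infty\lesssim T_1\e+T_1^{-p/10}\e_1,
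\end{equation}
with a constant independent of $T_1$.

\subsection{A transversality estimate}

\begin{lemma}\label{Trans}
Let $T\ge T_0$. Let $X(t)\in J_8$, $t\in[T,2T]$, be a $C^1$ curve with $\dot X\le-\La'(1/8)$. Then
\[
\int_T^{2T}|q_x(X(t),t)|\,dt\lesssim\e_1^2T^{-1-s/2}.
\]
\end{lemma}

\begin{proof}
It suffices to prove \eqref{low1}, with $t=T$ on the right, for the norm of $L^2(dt)$ along any translate of the curve that lies in $J_{10}$. The proof of the second bound in Lemma \ref{Low} then applies along curves, and $P_{\le2\nu}$ only averages over translates.

For $\mu T\le1$ we use $|\theta_\mu|\lesssim\e_1$. Otherwise, rescale so that $\mu$ becomes $1$. The time interval becomes $[\tau,2\tau]$ with $\tau=T\mu^\al$. The curve satisfies $|X|\approx R:=\mu T$ and $-\dot X\gtrsim R/\tau=\mu^{1-\al}\gg1$. We must show that
\begin{equation}\label{ls}
\int_\tau^{2\tau}|\pa_x^j\theta_1(X(t),t)|^2dt\lesssim\e_1^2\,\tau R^{-2}\jb\tau^{-3s/2},\qquad j=1,2 .
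\end{equation}
If $\tau\ge T_0$ we use \eqref{force}. If $\tau\le T_0$ we set $v=P\theta$ and $b=B=0$, and use \eqref{b6}. Let $w$ be $v$ multiplied by a smooth cutoff to $|x|\approx R$ that equals $1$ near the curve. Since $R\gg\tau$, the $X$ norm controls $R^\sigma$ times the $L^2$ norm in this region. The commutator of $\La$ with the cutoff is $O(1/R)$. Hence
\[
\|w\|_2+\tau\|w_t-i\La w-bw_x\|_2\lesssim\e_1\jb\tau^\delta R^{-\sigma}.
\]
Here we truncate $\La$ near the support of $P$, independently of $\eta$.

Differentiate $\int\arctan(x-X(t))\,w^2dx$. The time derivative of the weight gives $|\dot X|\int(1+(x-X)^2)^{-1}w^2dx$. The commutator of the weight with $\La$, and the term with $b$ times the derivative of the weight, are bounded by a fixed multiple of $\int\jb{x-X}^{-2}w^2dx$. They are absorbed if $\eta$ is small. Therefore
\[
\frac R\tau\int_\tau^{2\tau}\!\!\int\jb{x-X}^{-2}w^2\,dx\,dt\lesssim\e_1^2\jb\tau^{2\delta}R^{-1-2s}.
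\]
As $\pa_x^jP_1$ has a Schwartz kernel, this gives \eqref{ls} for $P_1v$. On the curve we have $|\pa_x^jP_1B|\lesssim\e_1^3\tau^{-s}/R$ by Proposition \ref{Red}(i), and \eqref{ls} follows.
\end{proof}

\subsection{Straightening a ray}
We prove \eqref{goal} at a point $(x_*,t_*)$. If $t_*\le2T_1$ or $x_*\notin H_1$, it follows from Lemma \ref{Improved} and the proof of \eqref{b2}. Otherwise consider the rays
\[
\dot X=-\La'(\Xi)-b^{lo}(X,t),\qquad\dot\Xi=q(X,t)\,\Xi,\qquad(X,\Xi)(T_0)=(-T_0\La'(\xi_0),\xi_0),
\]
with $\xi_0\in[1/5,5]$. By Lemma \ref{Vel}, $\Xi=\xi_0+O(\e_1^2)$ and $X/t=-\La'(\xi_0)+O(\e_1^2)$. By continuity in $\xi_0$, some ray has $X(t_*)=x_*$. Fix it, and set $\zeta=\Xi(t_*)$ and $\ell(t)=\zeta/\Xi(t)$. Define new variables $(x',t')$ by
\[
x=X(t)+\ell(t)\big(x'+t'\La'(\zeta)\big),\qquad dt'/dt=\ell^{-\al},\qquad t'(T_0)=T_0 .
\]
Since $\La$ is homogeneous, a direct computation gives
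\[
\pa_{t'}-i\La(D_{x'})=\ell^\al\Big[\pa_t-i\La(D_x)-\big(b^{lo}(X,t)+q(X,t)(x-X)\big)\pa_x\Big].
\]
For $t\le t_*$ we have $|\ell-1|\lesssim\e_1^2t^{-s}$ and $|X+t\La'(\zeta)|+|t'-t|\lesssim\e_1^2t^{1-s}$. So the new profile of a function at unit frequency is a dilate of the old profile, convolved with the kernel of a unimodular multiplier concentrated in $|y|\lesssim t^{1-s}$.

We now drop the primes, keep the names $u,v,B,V_0$, and write $t_*$ for the new final time. The ray is $x=-t\La'(\zeta)$, and we let $I_d=\{|x+t\La'(\zeta)|\le d\}$. Both $u$ and $v$ are $O(\e_1t^{-1/2})$ in $L^\infty$ and $O(\e_1t^\delta)$ in $L^2$. Since $\kappa\ll s$,
\begin{equation}\label{out}
\|1_{|L|\ge\rho}u\|_2+\|1_{|L|\ge\rho}v\|_2\lesssim\e_1t^\delta\rho^{-\sigma}\qquad\text{for }\rho\ge t^{1-\kappa/2}.
\end{equation}
At frequencies within $1/100$ of $\zeta$ we have $v=u+B$, and \eqref{red} becomes
\begin{equation}\label{ray}
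v_t=i\La v+\widetilde b\,v_x+V_0u+\int V^*(x,z)u(x+z)\,dz+f^* .
\end{equation}
We have included $b^{on}u_x$ in the integral, by writing $u_x$ as the convolution of $u$ with an odd Schwartz function. So $V^*$ has the structure in Proposition \ref{Red}(iii), up to the dilation. The terms $b^{on}B_x$ and $b^{hi}v_x$ are included in $f^*$. Thus
\[
\|f^*\|_2\lesssim\e_1^3,\qquad\|f^*\|_{L^2(I_{c_0t})}\lesssim\e_1^3t^{\delta-1-\sigma}.
\]

By Lemma \ref{Vel}, $\widetilde b=b_1+b_2$, where $b_1$, $\pa_xb_1$ and $b_2$ vanish on the ray. Here $\pa_x^2b_1$ is a bounded multiple of $q_x$, and $|\pa_xb_2|\lesssim\e_1^2t^{-3/2-s}$ on $I_{c_0t}$. Averaging Lemma \ref{Trans} over translates of the ray gives, for $d\le c_0T$,
\begin{equation}\label{Gam}
\int_T^{2T}\Gamma_d\,dt\lesssim\e_1^2T^{-s/2},\qquad\text{where}\quad\Gamma_d(t):=\frac td\|\pa_x^2b_1\|_{L^1(I_d)}+\e_1^2t^{-1-s}.
\end{equation}
If also $d\ge t^{1/2}$, then $|\widetilde b_x|\lesssim(d/t)\Gamma_d$ and $|\widetilde b|\lesssim(d^2/t)\Gamma_d$ on $I_d$.

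\subsection{Concentration near the ray}
For dyadic $\rho\ge1$ and $d\ge\rho^{1+2p}$, define
\begin{gather*}
\Pi_{\rho,d}=\varphi\big(t(D-\zeta)/d\big)\,\psi(L/\rho),\\
\bb(\rho,d,t)=t^\delta\Big[\rho^{-1/2-\kappa}+\big(d/\rho^{1+3p}\big)^{10/p}+\big(t/\rho^{2+p}\big)^{10/p}\Big].
\end{gather*}
We call $(\rho,d,t)$ \emph{admissible} if $d\le\rho^{1+3p}$ and $\rho^{1+4p}\le t\le\rho^{2+p}$. In that case $\rho\gg Z$, $d\ge t^{1/2+p/2}$, and $\rho^{p-1}\le d/t\le\rho^{-p}$.

\begin{lemma}\label{Conc}
For $T_0\le t\le t_*$ we have $\|\Pi_{\rho,d}v\|_2\lesssim\e_1\bb(\rho,d,t)$. If $(\rho,d,t)$ is admissible and $\nu'=c_0\rho/t$, then
\begin{equation}\label{Vhigh}
\|P_{>\nu'}V_0\|_{L^2(I_{Cd})}+\int\|P_{>\nu'}V^*(\cdot,z)\|_{L^2(I_{Cd})}dz\lesssim\e_1^2t^{-1/2}\bb(\rho,d,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\e_1+\sup\|\Pi_{\rho,d}v\|_2/\bb$. The quotient is $O(\e_1)$ if $t\le\rho^{1+4p}$, by \eqref{out}. It is also $O(\e_1)$ for the other non-admissible triples and at $t=T_0$, by the $L^2$ bound. In particular $S<\infty$.

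Fix an admissible triple and write $\Pi=\Pi_{\rho,d}$. By Lemma \ref{Loc}(ii), applied to the adjoint, $\Pi$ is negligible on functions supported outside $I_{Cd}$. Below, $C$ may increase from line to line. Take a dyadic $\rho'\approx\rho$ with $\rho'\ll t\nu'$, and write $u=u^\flat+u^\sharp$ with $u^\flat=\varphi(L/\rho')u$.

{\bf Step 1. The potentials.} Decompose $u^\sharp=\sum_{\rho''>\rho'}\psi(L/\rho'')u$. By \eqref{out}, the terms with $\rho''\ge t^{1-5p}$ contribute $O(\e_1t^{-1/2-\kappa})$ in $L^2$. By Lemma \ref{Loc}(ii), each other term equals $2\operatorname{Re}\Pi_{\rho'',d''}u$ on $I_{Cd}$, up to a negligible error. Here $d''=\max(C'd,\rho''^{1+2p})$ with $C'$ large. Replacing $u$ by $v$ costs $\|B\|_2\lesssim\e_1^3t^{-\sigma}$ per term. Since $\sum_{\rho''}\bb(\rho'',d'',t)\lesssim\bb(\rho,d,t)$, we obtain
\begin{equation}\label{sharp}
\|u^\sharp\|_{L^2(I_{Cd})}\lesssim S\bb .
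\end{equation}

By Lemma \ref{Loc}(iv), the contribution of $u^\flat u^\flat$ to $P_{>\nu'}V^*$ is negligible, and $\|u^\flat\|_\infty\lesssim\e_1t^{-1/2}$. The kernel of $P_{\le\nu'}$ has scale $t/\rho\le d\rho^{-p}$. Also, Young's inequality and Proposition \ref{Red}(ii) give $\|P_{>\nu'}V_0\|_{L^2(I_{Cd})}\lesssim\e_1^2\nu'^{-1/2}t^{-1-s/2}$. With \eqref{sharp}, this proves \eqref{Vhigh} with $\e_1S$ in place of $\e_1^2$.

Now apply $\Pi$ to the potential terms in \eqref{ray}. For the frequencies above $\nu'$ in the potentials, we use this last bound and $\|u\|_\infty\lesssim\e_1t^{-1/2}$. For the frequencies below $\nu'$, Lemma \ref{Loc}(i) lets us replace $u$ by $u^\sharp$, and we use \eqref{sharp}. So these terms, and also $\Pi f^*$, are $O(\e_1^2S\bb/t)$ in $L^2$.

{\bf Step 2. The transport term.} We may cut off $\widetilde b$ smoothly to $I_{Cd}$. Write $\Gamma=\Gamma_{Cd}$. Young's inequality for $b_1$ and the Lipschitz bound for $b_2$ give
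\[
\|P_{>\nu'}\widetilde b\|_2\lesssim\nu'^{-3/2}(d/t)\Gamma+\e_1^2\nu'^{-1}d^{1/2}t^{-3/2-s}\lesssim t^{1/2}\rho^{-1/2}(d/\rho)\Gamma .
\]
So $P_{>\nu'}\widetilde b\cdot v_x$ is $O(\e_1t^{2\kappa}\Gamma\bb)$ in $L^2$.

Let $b_0=P_{\le\nu'}\widetilde b$. Neither $b_0$ nor $\psi(L/\rho)$ moves frequencies by more than a small multiple of $d/t$. Together with Lemma \ref{Loc}(i), this shows that in $[\Pi,b_0\pa_x]v$ we may replace $v$ by $\sum_{\rho''\approx\rho}\Pi_{\rho'',4d}v$. This function is $O(S\bb)$ in $H^1$. By Lemma \ref{Loc}(iii) and the analogous bound for the frequency cutoff, the commutator costs a factor
\[
(t/\rho+t/d)\|\pa_xb_0\|_\infty+\|b_0\|_\infty/\rho\lesssim(d/\rho)\Gamma\le t^{3p}\Gamma .
\]
The remaining term $b_0\pa_x\Pi v$ is handled by integration by parts.

{\bf Step 3. Conclusion.} The operator $\psi(L/\rho)$ commutes with $\pa_t-i\La$, and $\varphi(t(\xi-\zeta)/d)^2$ is nonincreasing in $t$. Therefore
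\[
\tfrac d{dt}\|\Pi v\|_2\lesssim\big(\e_1^2/t+t^{2\kappa}\Gamma\big)S\bb .
\]
Integrate from $\max(T_0,\rho^{1+4p})$, using \eqref{Gam} and the monotonicity of $t^{-\delta}\bb$. We obtain $S\lesssim\e_1+\e_1^2S$, so $S\lesssim\e_1$.
\end{proof}

\subsection{The asymptotic equation}
Fix a real Schwartz function $\chi$ with $\chi(0)=1$ and $\widehat\chi\in C_c^\infty$. Define
\[
\mathbf w=e^{it\La}\big[e^{i\zeta x}\chi(x/\sqrt t)\big],\qquad\mathcal A(t)=\int v\,\overline{\mathbf w}\,dx .
\]
Then $e^{-i\zeta x}\mathbf w$ is a Schwartz bump of height $O(1)$ and width $\sqrt t$, centered on the ray.

\begin{lemma}\label{ODE}
We have $t_*^{1/2}|P_1v|\lesssim|\mathcal A(t_*)|+\e_1t_*^{-p/10}$ at the endpoint of the ray. Moreover, $|\mathcal A(t_*)|\lesssim|\mathcal A(T_1)|+\e_1T_1^{-p/10}$.
\end{lemma}

\begin{proof}
Let $\rho_0\approx t^{1/2-p/8}$ be dyadic and let $d_1=t^{1/2+p/6}$. Let $\phi^0$ and $\phi^1$ be the profiles of
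\[
\varphi\big(t(D-\zeta)/d_1\big)\varphi(L/\rho_0)v\qquad\text{and}\qquad\sum_{\rho>\rho_0}\Pi_{\rho,\rho^{1+2p}}v .
\]
The rest of $v$ has no frequencies in the spectrum of $\mathbf w$. By Lemma \ref{Loc}(ii), it contributes negligibly to the positive-frequency part of $P_1v$ on the ray.

The term of $\phi^1$ indexed by $\rho$ is concentrated in $|y|\lesssim\rho$. By Lemma \ref{Conc}, its $L^2$ norm is $O(\e_1t^\delta\rho^{-1/2-\kappa})$. The function $\phi^0$ is concentrated in $|y|\lesssim\rho_0$. By Lemma \ref{Loc}(ii) and (iv), $\|\phi^0\|_2\lesssim\e_1(d_1/t)^{1/2}$. Hence
\begin{equation}\label{prof}
\|\phi^1\|_1\lesssim\e_1t^{-\kappa/3},\qquad t^{-1/2}\|\jb y\phi^0\|_1\lesssim\e_1t^{-p/8+p/48}\le\e_1t^{-p/10}.
\end{equation}
In particular, $\mathcal A=\widehat{\phi^0}(\zeta)+O(\e_1t^{-p/10})$. By stationary phase, the kernel $\mathcal K$ of $e^{it\La}P_11_{D>0}$ is $O(t^{-1/2})$. For $x$ on the ray it satisfies $\mathcal K(x-y)=\mathcal K(x)e^{-i\zeta y}+O(\jb y/t)$. With \eqref{prof} and the reality of $v$, this proves the first claim.

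We now differentiate $\mathcal A$, using \eqref{ray}. The time derivative of $\chi(x/\sqrt t)$ contributes $O(\e_1t^{-1-p/10})$ by \eqref{prof}. The term $f^*$ contributes $O(\e_1^3t^{-5/4})$. Let $d=\rho_0^{1+2p}$ and $\nu'=c_0\rho_0/t$. The triple $(\rho_0,d,t)$ is admissible, and $\mathbf w$ is negligible outside $I_d$. So the transport term contributes $O(\e_1t^{2p}\Gamma_d)$. By \eqref{Vhigh}, the frequencies above $\nu'$ in the potentials contribute $O(\e_1^3t^{-1-\kappa/3})$.

We freeze the remaining part of the potentials on the ray, at a cost $O(\e_1^3\nu't^{-1/2})=O(\e_1^3t^{-1-p/8})$. For $|z|\lesssim Z$ we have $\int u(x+z)\overline{\mathbf w}\,dx=e^{i\zeta z}\mathcal A+O(\e_1t^{-s})$. Thus
\[
\dot{\mathcal A}=\Omega\mathcal A+O\big(\e_1t^{-1-p/10}+\e_1t^{2p}\Gamma_d\big),\qquad\Omega=P_{\le\nu'}\Big[V_0+\int V^*(\cdot,z)e^{i\zeta z}dz\Big],
\]
where $\Omega$ is evaluated on the ray.

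It remains to bound $\operatorname{Re}\Omega$. The term $V_0$ contributes $O(\e_1^2t^{-1-s/2})$. The real part of the other term is bilinear in $u$, with the kernel $K'(z_1,z_2)=\int K\cos(\zeta z_3)\,dz_3$. This kernel is odd and symmetric. So, with $U=u(\cdot+z_1)u(\cdot+z_2)$,
\[
\int K'U(x)\,dz=\frac12\int K'\big[U(x)-U(x-z_1-z_2)\big]dz .
\]
After applying $P_{\le\nu'}$, this is $O(\e_1^2\nu'Z/t)=O(\e_1^2t^{-1-s})$. Hence $\operatorname{Re}\Omega$ is integrable in time. The parameter $d$ takes $O(1)$ values on each dyadic time interval, so \eqref{Gam} and Gronwall's inequality give the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Boot}]
By \eqref{force}, $|\mathcal A(T_1)|\lesssim T_1\e$. At the final time $\ell=1$, and $\|B\|_\infty\lesssim\e_1^3t^{-\sigma}$. So Lemma \ref{ODE} proves \eqref{goal}.

By scaling, \eqref{goal} bounds $\sum_{t\la^\al>1}\|\theta_\la(t)\|_\infty$. For $t\la^\al\le1$, \eqref{b6} and Lemma \ref{Improved} give $\|\theta_\la(t)-\theta_\la(0)\|_\infty\lesssim\e(t\la^\al)^\beta$, which is summable. Since $\|\theta(0)\|_\infty\lesssim\e$, we conclude that
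\[
\mathcal M(T_*)\le C\big(T_1\e+T_1^{-p/10}\e_1\big).
\]
Choose $T_1$ so that $CT_1^{-p/10}\le1/4$, and then $K_0\ge4CT_1$.
\end{proof}

\section{Proof of the main results}\label{End}

When speaking of $h$, we again write $x$ for the horizontal variable. The quantities $G(h_x)$ and $G(\theta)$ are comparable, because the two parametrizations are related by a bi-Lipschitz map.

\subsection{Regular data}
Let first $h_0\in H^{10}$ have compact support and satisfy \eqref{small}. Take the local solution of \cite{AA}. While the slope is small, $\jb x\theta$ is locally bounded in $L^2$. This follows from the $L^2$ estimate for \eqref{theta} with smooth truncations of the weight. Indeed, $c$ and $c_x$ are bounded, the commutator of $\La$ with the weight maps $H^2$ to $L^2$, and $\int\min(1,y^2)\jb y|k|\,dy<\infty$.

Interpolating with $\theta\in H^9$ shows that the terms defining $\mathcal M$ are continuous in time and tend to zero, locally uniformly in the original time, as $\la\to0$ and $\la\to\infty$. So $\mathcal M$ is continuous, and Proposition \ref{Boot} gives $\mathcal M\lesssim\e$ throughout the lifespan. By \eqref{b4},
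\begin{equation}\label{final}
\|h_x(t)\|_\infty\lesssim\e,\qquad G(h_x(t))\lesssim\e^2/t .
\end{equation}
This implies \eqref{decay} and $|h_t|\lesssim\e t^{1/\al-1}$.

We also have $G(\theta)\lesssim\e^2+\|\theta_x\|_{H^1}^2$. So Lemma \ref{Sob} bounds $\|\theta_x\|_{H^m}$ for a time depending only on $\|h_0''\|_{H^1}$. After that time, the lemma and \eqref{final} give the growth bound in Theorem \ref{Main}(ii), with a constant depending only on $\|h_0''\|_{H^m}$. Since $\|h_t\|_2\lesssim\|h\|_{H^2}$, the $H^{10}$ norm stays finite and the solution is global.

Now let $h_0$ satisfy \eqref{small} and $h_0''\in H^m$. We may assume $h_0(0)=0$, so that $|h_0|\lesssim\e|x|$. The data $\varphi(x/n)h_0$ then satisfy the same bounds, up to constants independent of $n$. By the Arzel\`a--Ascoli theorem and dominated convergence, a subsequence of the solutions converges to a regular solution with data $h_0$. The limit satisfies \eqref{final} and the growth bound.

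\subsection{Uniqueness and rough data}
Let $h$ be the solution just constructed, and let $\widetilde h$ be any regular solution such that $w=\widetilde h-h$ belongs to $L^2$ at $t=0$. Differentiating \eqref{eq} shows that $h_{xt}$ and $\widetilde h_{xt}$ are locally bounded in $L^2$. Hence so are $w_x$, then $w_t$, and then $w$. So $w$ is locally bounded in $H^{10}$. Taylor's formula in \eqref{eq} and interpolation give, on bounded time intervals,
\[
\|w_t-\mathcal L_hw\|_2\le C_*\|w\|_{H^3}^2\le C_*\|w\|_2^{7/5}\qquad\text{while }\|w\|_2\le1 .
\]
Here $C_*$ depends only on the norms in the definition of a regular solution. By Lemma \ref{Sob}, the quantity $E=\|\mathbf n\|_2\approx\|w\|_2$ satisfies
\begin{equation}\label{diff}
E'\le CG(h_x)E+C_*E^{7/5}.
\end{equation}
This proves the uniqueness in Theorem \ref{Main}(ii).

Say that $h_0$ is \emph{smooth at scale $\ell$} if $\|h_0'\|_{\HH^r}\le C\e$ and $\|\pa_x^jh_0\|_2\le C\e\ell^{3/2-j}$ for $2\le j\le10$. For such data, Lemma \ref{Sob} and scaling give $G\lesssim\e^2\ell^{-\al}$ for $t\le\ell^\al$. With \eqref{final}, $G\lesssim\e^2/(t+\ell^\al)$ for all $t$. These data form a convex set. Given two of them, divide the segment joining them into pieces so short that the last term in \eqref{diff} is harmless up to time $t$. Summing over the pieces gives
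\begin{equation}\label{lip}
\|h(t)-\widetilde h(t)\|_2\lesssim\jb{t/\ell^\al}^{C\e^2}\|h_0-\widetilde h_0\|_2 .
\end{equation}

Let $h_0$ satisfy only \eqref{small}. Let $h_0^\ell$ be its convolution with an even, compactly supported mollifier of width $\ell$. We have $|h_0'|\lesssim\e$ and $\|h_0''\|_{L^2(|x|\ge\ell)}\lesssim\e\ell^{-1/2}$. Treating $|x|\lesssim\ell$ and $|x|\gg\ell$ separately, we see that $h_0^\ell$ is smooth at scale $\ell$ and that $\|h_0^\ell-h_0\|_2\lesssim\e\ell^{3/2}$. Apply \eqref{lip} to comparable scales and sum. The solutions $h^\ell$ converge to a function $h$, with
\begin{equation}\label{approx}
\|h^\ell(t)-h(t)\|_2\lesssim\e\ell^{3/2}\jb{t/\ell^\al}^{C\e^2}.
\end{equation}
This is the regularization scheme of Bona--Smith \cite{BS}.

By interpolation with \eqref{decay}, the slopes converge uniformly on compact time intervals in $(0,\infty)$. So $h$ is a $C^1$ solution for $t>0$ and satisfies \eqref{decay}. It attains its data uniformly, because $|h_t|\lesssim\e t^{1/\al-1}$. If $h_0''\in H^8$, then \eqref{diff} shows that $h$ is the regular solution. Property (iii) follows from \eqref{lip} and \eqref{approx} with $\e\ell^{3/2}=d_0$. Finally, by (ii) and (iii), any assignment on the ball \eqref{small} is determined by its values at regular data, through $L^2$ approximation. The mollified data have norm at most $C\e$, so we construct the assignment on the ball of radius $C\overline\e$, and its uniqueness is understood for the restriction to the ball of radius $\overline\e$. This proves Theorem \ref{Main}. \qed

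\subsection{Wedges}
If $h_0^*$ is homogeneous of degree one, the scaling permutes its mollifications and hence the corresponding regular solutions. So their limit $h^*$ is self-similar. For $w=h-h^*$ and $t\ge1$, Theorem \ref{Main}(iii) gives $\|w\|_2\lesssim t^{C\e^2}$. Interpolating with \eqref{decay},
\[
\|w_x\|_\infty\lesssim\|w\|_2^{\al/(3+\al)}\big(\e t^{-1/2}\big)^{3/(3+\al)}\lesssim t^{-1/4}.
\]
This proves Corollary \ref{Wedge}. \qed

\subsection{Sharpness}
Suppose that \eqref{small} with $r=1$ implies \eqref{decay}. Let $f\in C_c^\infty$. On a fixed time interval, the solution with data $af$ is $O(a)$ in $H^{10}$ as $a\to0$, by Lemma \ref{Sob}. So it equals $ae^{it\La}f+O(a^2)$ in $L^2$. Letting $a\to0$ in \eqref{decay} gives $t^{1/2}\|P_1e^{it\La}f'\|_\infty\lesssim\|f'\|_{\HH^1}$. Letting $t\to\infty$ and using stationary phase, we get $|\widehat f(1)|\lesssim\|f'\|_{\HH^1}$.

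Now take
\[
f(x)=\cos x\,\sum_{j=1}^n2^{-j}\psi(x/2^j).
\]
This function vanishes for $|x|\le1$ and satisfies $|f'|+|f''|\lesssim1/|x|$. So $\|f'\|_{\HH^1}\lesssim1$ uniformly in $n$. But $\widehat f(1)=\frac n2\int\psi+O(1)$, which is a contradiction for large $n$. This proves Proposition \ref{Sharp}. \qed

\end{document}
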